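\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathrm{E}}
\newcommand{\PP}{\mathrm{P}}
\newcommand{\He}{\mathrm{He}}
\newcommand{\R}{\mathbb{R}}

\title{Exact minimax estimation of the noise variance\\ from one observation per mean}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The noise variance of the normal means model is needed both for shrinkage estimation and for deciding whether the means differ at all. When every mean is observed only once, the means cannot be differenced out, and the minimax risk has been known only up to a constant factor and for bounded means. We find it exactly to first order. If the $n$ means lie in $[-L,L]$, the minimax root mean squared error is asymptotic to $L^2\log\log n/(4\log n)$. We obtain the rate and the constant for every exponential-power tail lighter than the normal, and for a wide range of noise levels. When the noise variance grows as a power of $n$, the limiting risk for bounded means is a step function whose values are given by zeros of Hermite polynomials. One estimator, which uses no knowledge of the parameter space, attains twice the minimax error in all these cases, and the factor two is the exact price of adaptation. The results yield the sharp detection boundary for heterogeneity of the means, and the exact minimax regret in Robbins's compound decision problem with unknown variance.
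\end{abstract}

\section{Introduction}\label{sec1}

Many large-scale studies report one noisy measurement for each of a large number of units. The standard description is the normal means model
\begin{equation}\label{model}
X_i=\mu_i+\sqrt v\,\xi_i,\qquad i=1,\ldots,n,
\end{equation}
in which the $\mu_i$ are unknown constants and the $\xi_i$ are independent standard normal variables. Most of the theory for this model takes the noise variance $v$ as given. With two or more replicates per unit this does little harm, because differences within a unit remove $\mu_i$ and give an estimator with the parametric rate \citep{NS48}. Without replicates there are no such differences, and there are as many nuisance parameters as observations.

The value of $v$ matters in at least two places. The first is compound estimation of the means \citep{Robbins51}. The best separable rule adds to each observation $v$ times the score of the marginal density \citep{Efron11}. For known $v$ and bounded means, its risk can be matched up to a power of $\log n$ divided by $n$ \citep{JZ09}. The second is testing for heterogeneity. The sample variance estimates the sum of $v$ and the variance of the means, and the two terms have to be separated.

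Some restriction on the means is needed, since normally distributed means look exactly like additional noise. For $L>0$ and $2<p<\infty$, let
\begin{equation}\label{class}
\mathcal M_p(L)=\Bigl\{\mu\in\R^n:\ \frac1n\sum_{i=1}^n\exp(|\mu_i/L|^p)\le2\Bigr\},
\qquad \mathcal M_\infty(L)=[-L,L]^n.
\end{equation}
The parameter space is $\Theta_p(L,S)=\mathcal M_p(L)\times[0,S]$, where $S$ bounds $v$. If $p\le2$, the class in (\ref{class}) contains normal samples of small variance with probability tending to one, so $v$ cannot be estimated consistently over it. We therefore consider $2<p\le\infty$.

The problem has been approached from several directions. \citet{Lindsay89} estimated the common variance of a finite normal mixture by a root of a moment determinant. \citet{WY20} obtained optimal rates for finite mixtures with unknown variance, with lower bounds built from Gaussian quadrature. \citet{Matias02} and \citet{BM05} treated deconvolution with an unknown noise level and found logarithmic rates under conditions on the Fourier or Laplace transform of the signal. The closest work is that of \citet{Kotekal24}. Using cumulants and moment matching, he proved that for bounded means the minimax squared error in (\ref{model}) is of order $(\log\log n/\log n)^2$.

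To our knowledge, the following questions have remained open: (a)~does the normalized risk converge, and to what limit; (b)~what is the rate between bounded means and normal tails; (c)~how does the risk depend on the signal-to-noise ratio; (d)~what is lost when $L$ and $p$ are unknown; (e)~what does the unknown variance cost in estimating the means themselves?

We answer these questions. Put
\begin{equation}\label{delta}
\kappa=1-\frac2p,\qquad
\delta_n=\frac{L^2}{2}\Bigl(\frac{\kappa\log\log n}{\log n}\Bigr)^{\kappa},
\end{equation}
with $\kappa=1$ when $p=\infty$. In the worst case the data confine $v$ to an interval of length $(1+o(1))\delta_n$ and to no shorter one. The minimax error is therefore $(1+o(1))\delta_n/2$.

Our estimator is the largest normal component compatible with the empirical distribution. Its analysis removes the noise from the data with Hermite polynomials, which leaves a question about the moments of the means. The main step is an inequality for orthogonal polynomials. It shows that a law with a normal component of variance $\delta$ is at least as spread out, in a sense that finitely many moments detect, as $N(0,\delta)$ itself. The inequality is attained by $N(0,\delta)$, and this is why the upper bound meets the quadrature lower bound with the same constant.

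Section~\ref{sec2} defines the estimators and states their properties for a fixed noise level. Section~\ref{sec3} lets the noise level vary with $n$ and compares the resulting regimes. Section~\ref{sec4} treats testing and compound estimation, and Section~\ref{sec5} is a summary. All proofs are in the Appendix.

\section{Estimators of the noise variance}\label{sec2}

In this section $p\in(2,\infty]$, $L>0$ and $S>0$ are fixed.

\subsection{The largest normal component}

Write $\gamma_w$ for the law $N(0,w)$, with $\gamma_0$ the point mass at zero. Let $F_n$ be the empirical law of the observations and $G_\mu$ that of the means. For two laws, $\|\cdot\|$ is the supremum distance between their distribution functions. The expectation of $F_n$ is $F=G_\mu*\gamma_v$. Set $\varepsilon_n=n^{-1/2}\log n$ and define
\begin{equation}\label{vhat}
\hat v=\sup\{w\ge0:\ \|F_n-H*\gamma_w\|<\varepsilon_n\ \text{for some probability law } H\}.
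\end{equation}
The law $H$ is unrestricted, so $\hat v$ involves none of $p$, $L$ and $S$. For given $w$, the constraint in (\ref{vhat}) is linear in $H$, and it becomes harder to meet as $w$ grows. Optimizing a functional over a Kolmogorov neighborhood is the one-sided method of \citet{Donoho88}. The estimator is also a nonparametric counterpart of that of \citet{Lindsay89}.

\begin{theorem}\label{T1}
For all large $n$, every $\mu\in\R^n$ and every $v\ge0$, we have $\hat v\ge v$ with probability at least $1-e^{-\log^2n}$. For each $\theta>0$ and all large $n$,
\[
\inf_{\Theta_p(L,S)}\PP\{v\le\hat v\le v+(1+\theta)\delta_n\}\ge1-e^{-\log^2n}.
\]
\end{theorem}

Thus $\hat v$ is an upper confidence bound for $v$ with no assumption on the means. The tail condition only limits its overshoot.

\subsection{The centered estimator}

Since the error of $\hat v$ has a known sign, it can be halved. Let $\tilde v$ be the point of $[0,S]$ nearest to $\hat v-\delta_n/2$.

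\begin{theorem}\label{T2}
For every $\ell\ge1$,
\[
\inf_{\check v}\ \sup_{\Theta_p(L,S)}\E|\check v-v|^\ell=(1+o(1))(\delta_n/2)^\ell,
\]
where the infimum is over all estimators, and $\tilde v$ attains the right-hand side.
\end{theorem}

For bounded means, the minimax mean squared error is therefore asymptotic to
\[
\frac{L^4}{16}\Bigl(\frac{\log\log n}{\log n}\Bigr)^2 .
\]
The limit does not depend on $S$. For finite $p$, the exponent $\kappa$ runs from one to zero as the tails of the means approach those of the normal law.

\begin{remark}
The constant has a simple source. The data determine about $2m=\log n/(\kappa\log\log n)$ moments of $G_\mu$. A law that shares $2m$ moments with $N(0,\delta)$ has to reach about $2\sqrt{m\delta}$, with mass about $e^{-2m}$ near that point. In $\mathcal M_p(L)$ such a mass can lie no farther out than about $L(2m)^{1/p}$. Equating the two distances gives (\ref{delta}). The proof must also show that no other pair of laws for the means is harder to separate, which is done in Lemmas~\ref{L1} and~\ref{L3}.
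\end{remark}

\subsection{Adaptation}

The correction $\delta_n/2$ requires $p$ and $L$. Without them, the uncorrected estimator cannot be improved.

\begin{theorem}\label{T3}
Let $\ell\ge1$. For every $(p,L,S)$,
\[
\sup_{\Theta_p(L,S)}\E|\hat v-v|^\ell\le(1+o(1))\delta_n^\ell .
\]
Conversely, let $\check v$ be any estimator such that $(\check v-S)/\delta_n\to0$ in probability when $\mu=0$ and $v=S$. Then
\[
\sup_{\Theta_p(L,S)}\E|\check v-v|^\ell\ge(1-o(1))\delta_n^\ell .
\]
\end{theorem}

The condition on $\check v$ holds whenever $\check v$ is asymptotically within a fixed factor of the minimax risk for all values of $L$, because $\delta_n$ is proportional to $L^2$. For finite $p$, it also holds whenever $\check v$ attains the minimax rate for bounded means. In both senses, adaptation costs exactly a factor of two in the error.

\section{Other noise levels and comparisons}\label{sec3}

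We now allow $S=S_n$ to depend on $n$. The relevant measure of the noise level is
\[
\lambda_n=S_nL^{-2}(\log n)^\kappa .
\]
Let $\He_k$ be the monic Hermite polynomial of degree $k$ for the weight $\gamma_1$, and let $z_k$ be its largest zero. Consider two regimes.
\begin{enumerate}
\item[(A)] $2<p\le\infty$, $\lambda_n\to\infty$ and $\log\lambda_n=o(\log n)$. Put
\[
\delta_n=\frac{L^2}{2}\Bigl(\frac{\log\lambda_n}{\log n}\Bigr)^\kappa .
\]
\item[(B)] $p=\infty$ and $\log\lambda_n/\log n\to\beta$, where $1/(2m+2)<\beta<1/(2m)$ for an integer $m\ge1$. Put
\[
\delta_n=L^2/z_{m+1}^2 .
\]
\end{enumerate}
A fixed $S$ belongs to regime (A), and then $\delta_n$ is asymptotically equal to (\ref{delta}).

\begin{theorem}\label{T4}
In regimes \textup{(A)} and \textup{(B)}, Theorems~\ref{T1}--\ref{T3} hold with $S=S_n$ and with the corresponding $\delta_n$.
\end{theorem}

In regime (A), the noise level affects the risk only through its logarithm. In regime (B), the moments of the means can be estimated up to order $2m$ but not at order $2m+2$. The risk then has a positive limit, which stays constant until another even moment is lost. Table~\ref{tab1} gives the first values. Its first row says that when only the second moment is available, one can do no better than to guess $L^2/2$ for the variance of the means. Since $z_{m+1}^2\sim4m$, the steps merge with regime (A) as $\beta\to0$.

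\begin{table}[ht]
\centering
\caption{Limit of the minimax error for means in $[-L,L]$ and $S_n=n^\beta$, in units of $L^2$}\label{tab1}
\medskip
\begin{tabular}{cccc}
\hline
Range of $\beta$ & $m$ & $z_{m+1}^2$ & $1/(2z_{m+1}^2)$\\
\hline
$(1/4,\,1/2)$ & 1 & $1$ & 0.500\\
$(1/6,\,1/4)$ & 2 & $3$ & 0.167\\
$(1/8,\,1/6)$ & 3 & $3+\sqrt6$ & 0.092\\
$(1/10,\,1/8)$ & 4 & $5+\sqrt{10}$ & 0.061\\
\hline
\end{tabular}
\end{table}

\section{Applications to inference on the means}\label{sec4}

Here $p$, $L$ and $S$ are fixed again, and $\delta_n$ is given by (\ref{delta}).

\subsection{Testing for heterogeneity}

Let $V(\mu)$ be the variance of $G_\mu$ and $\hat V$ that of $F_n$. We test
\[
H_0:\ \mu_1=\cdots=\mu_n,\ \ v\le S
\qquad\text{against}\qquad
H_1:\ (\mu,v)\in\Theta_p(L,S),\ \ V(\mu)\ge c\,\delta_n .
\]
The total error of a test is the sum of its largest error probabilities under $H_0$ and under $H_1$.

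\begin{theorem}\label{T5}
If $c>1$, the test that rejects when $\hat V-\hat v>n^{-1/4}$ has total error tending to zero. If $c<1$, the total error of every sequence of tests has lower limit at least one.
\end{theorem}

With known $v$, the statistic $\hat V-v$ detects any variance of larger order than $n^{-1/2}$. Not knowing $v$ moves the boundary to the logarithmic scale.

\subsection{Compound estimation}

Suppose that $S_0\le v\le S$, where $0<S_0<S$. The regret of an estimator $\hat\mu$ is
\[
R(\hat\mu;\mu,v)=\frac1n\sum_{i=1}^n\E(\hat\mu_i-\mu_i)^2-\inf_t\frac1n\sum_{i=1}^n\E\{t(X_i)-\mu_i\}^2,
\]
where the infimum is over measurable functions $t$. It is attained by Tweedie's formula $t(x)=x+v\psi(x)$, where $\psi=f'/f$ and $f$ is the density of $F$.

A crude estimator of $\psi$ is enough. With $h=n^{-1/6}$, let
\[
\hat f(x)=\frac{F_n(x+h)-F_n(x)}{h},\qquad
\hat f_1(x)=\frac{F_n(x+h)-2F_n(x)+F_n(x-h)}{h^2}.
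\]
Put $\hat\psi=\hat f_1/\hat f$ where $\hat f\ge n^{-1/12}$, and $\hat\psi=0$ elsewhere.

\begin{theorem}\label{T6}
We have
\[
\inf_{\hat\mu}\ \sup_{\mu\in\mathcal M_p(L),\ S_0\le v\le S}R(\hat\mu;\mu,v)=(1+o(1))\frac{\delta_n^2}{4S_0},
\]
and the rule $\hat\mu_i=X_i+\tilde v\,\hat\psi(X_i)$ attains the right-hand side.
\end{theorem}

For bounded means, the minimax regret is asymptotic to $L^4(\log\log n/\log n)^2/(16S_0)$. To first order it is due entirely to the unknown variance. The cost of learning the distribution of the means is polynomially small.

\section{Summary}\label{sec5}

With one observation per mean, the noise variance is determined only up to the largest normal component that the means can imitate. We have computed the size of this component to first order. It gives the minimax risk, the price of adaptation, the detection boundary for heterogeneity and the compound regret, each with its constant.

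The statements are asymptotic, and the $o(1)$ terms vanish slowly, so the formulas should not be read as numerical approximations at ordinary sample sizes. We do not determine the constant when $\lambda_n$ stays bounded, at the jumps $\beta=1/(2m)$, or when the noise grows polynomially and $p$ is finite. Estimating an unknown noise covariance matrix in a matrix norm is a further problem that these results do not settle.

\appendix
\section*{Appendix}

We work in regime (A) or (B), which covers a fixed $S$. By a change of scale, $L=1$. We write $\lambda$, $S$ and $\varepsilon$ for $\lambda_n$, $S_n$ and $\varepsilon_n$, read $1/p$ as zero when $p=\infty$, and put
\[
\tau^2=S\log n=\lambda(\log n)^{2/p}.
\]
Statements for large $n$ are uniform over the parameter space, and $C$ denotes constants that do not depend on $n$, $\mu$ or $v$. For $\mu\in\mathcal M_p(1)$ we have $\int e^{x^2}dG_\mu\le e+2$, so Jensen's inequality gives $\int x^2dG_\mu\le2$.

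We use the following standard facts, in which $Z$ is standard normal.
\begin{enumerate}
\item[1.] For $w\ge0$, let $\He_j(x;w)=\E(x+\mathrm i\sqrt wZ)^j$, so that $\He_j(x;w)=w^{j/2}\He_j(x/\sqrt w)$ for $w>0$. Then $\E\,\He_j(x+\sqrt vZ;w)=\He_j(x;w-v)$ for $v\le w$. By Minkowski's inequality, $|\He_j(x;w)|\le(|x|+\sqrt{jw})^j$ for complex $x$.
\item[2.] Cram\'er's inequality states that $|\He_j(y)|\le1.09\sqrt{j!}\,e^{y^2/4}$ for real $y$ \citep[22.14.17]{AS64}.
\item[3.] The zero $z_{m+1}$ is the largest eigenvalue of the symmetric tridiagonal matrix $J$, indexed by $0,\ldots,m$, with zero diagonal and $J_{j-1,j}=\sqrt j$. Hence $m\le z_{m+1}^2\le4m$. Moreover, $z_{m+1}^2/(4m)\to1$ \citep[Chapter~6]{Szego75}.
\item[4.] The $M$-point Gaussian quadrature of $\gamma_\delta$ is a symmetric probability law on the zeros of $\He_M(\cdot\,;\delta)$, with the same moments as $\gamma_\delta$ up to order $2M-1$. If $g$ is integrable and $g^{(2M)}\ge0$, its integral of $g$ is at most $\int g\,d\gamma_\delta$, because the Hermite interpolant at the nodes lies below $g$ \citep[Chapter~3]{Szego75}.
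\end{enumerate}

The first lemma is the source of the sharp constant.

\begin{lemma}\label{L1}
Let $\nu=H*\gamma_\delta$, where $\delta>0$ and $H$ has compact support. For every $m\ge1$, there is a real polynomial $q$ of degree at most $m-1$ such that
\[
\int q^2d\nu=1\qquad\text{and}\qquad\int x^2q^2d\nu\ge\delta z_{m+1}^2 .
\]
\end{lemma}

\begin{proof}
Let $P_j$ be the orthonormal polynomials of $\nu$, with leading coefficients $k_j>0$. They satisfy
\[
xP_j=b_{j+1}P_{j+1}+a_jP_j+b_jP_{j-1},\qquad b_j=k_{j-1}/k_j .
\]
We first show that $b_j^2\ge j\delta$. Fix $h$ and expand $P_j(h+\sqrt\delta\,y)=\sum_{l\le j}c_l\He_l(y)/\sqrt{l!}$. Then
\[
\delta\,\E P_j'(h+\sqrt\delta Z)^2=\sum_{l\le j}l\,c_l^2\le j\,\E P_j(h+\sqrt\delta Z)^2 .
\]
Integration with respect to $H$ gives $\delta\int(P_j')^2d\nu\le j$. The coefficient of $P_{j-1}$ in $P_j'$ is $jk_j/k_{j-1}=j/b_j$. Hence $\delta j^2/b_j^2\le j$, as claimed.

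Let $u$ be a positive eigenvector of $J$ for the eigenvalue $z=z_{m+1}$. Write $u=c+c'$, where $c$ is supported on the indices with the parity of $m-1$, and $c'$ on the others. Since $J$ exchanges the two parities, $Jc=zc'$ and $Jc'=zc$. By the symmetry of $J$, we have $|c|=|c'|$, and we normalize so that both equal one.

Take $q=\sum_jc_jP_j$. It has degree at most $m-1$ and norm one. For $l\le m$ with the parity of $m$, the coefficient of $P_l$ in $xq$ is
\[
b_lc_{l-1}+b_{l+1}c_{l+1}\ge\sqrt\delta\,(Jc)_l=\sqrt\delta\,z\,c_l'\ge0,
\]
where $c_{-1}=c_{m+1}=0$. The terms $a_j$ do not enter these coefficients. Summing the squares proves the lemma.
\end{proof}

The next lemma passes from distribution functions to the moments of the means.

\begin{lemma}\label{L2}
Let $n$ be large, $(\mu,v)\in\Theta_p(1,S)$ and $0<\delta\le S$. Suppose that $\|G_\mu*\gamma_v-H_0*\gamma_{v+\delta}\|\le2\varepsilon$ for some law $H_0$. Then there is a compactly supported law $H$ such that, with $\nu=H*\gamma_\delta$,
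\[
\Delta_j=\int x^j\,d(G_\mu-\nu)\qquad\text{satisfies}\qquad|\Delta_j|\le30j\varepsilon(6\tau)^j,\quad1\le j\le\log n .
\]
\end{lemma}

\begin{proof}
Since $\lambda\ge1$, the definition of $\mathcal M_p(1)$ gives $G_\mu(|x|>u\tau)\le2n^{-u^2}$ for $u\ge1$. A centered normal variable with variance at most $2S$ exceeds $2u\tau$ in absolute value with probability at most $2n^{-u^2}$. Therefore $F=G_\mu*\gamma_v$ satisfies $F(|x|>3u\tau)\le4n^{-u^2}$.

In particular $F(|x|>3\tau)\le\varepsilon$, so $H_0*\gamma_{v+\delta}$ gives mass at most $5\varepsilon$ to $\{|x|>3\tau\}$. By the symmetry of the normal law, $H_0(|x|>3\tau)\le10\varepsilon$. Let $H$ be the image of $H_0$ under projection onto $[-3\tau,3\tau]$, and put $\tilde F=\nu*\gamma_v$. Then $\|F-\tilde F\|\le12\varepsilon$ and $\tilde F(|x|>5u\tau)\le2n^{-u^2}$ for $u\ge1$. The two distribution functions thus differ by at most $6n^{-u^2}$ at almost every point $x=\pm5u\tau$ with $u\ge1$.

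By fact 1 and integration by parts,
\[
\Delta_j=\int\He_j(x;v)\,d(F-\tilde F)=-j\int\He_{j-1}(x;v)\{F(x)-\tilde F(x)\}\,dx .
\]
For $j\le\log n$ we have $\sqrt{jv}\le\tau$. Hence $|\He_{j-1}(x;v)|\le(6\tau u)^{j-1}$, where $u=\max\{1,|x|/(5\tau)\}$. For $u\ge1$, also $u^{j-1}\le n^{(u^2-1)/2}$, and so $u^{j-1}n^{-u^2}\le n^{-u}$. It follows that
\[
|\Delta_j|\le j(6\tau)^{j-1}\Bigl\{120\tau\varepsilon+60\tau\int_1^\infty n^{-u}du\Bigr\}\le30j\varepsilon(6\tau)^j. \qedhere
\]
\end{proof}

\begin{lemma}\label{L3}
Fix $c>1$. For large $n$, there are no $(\mu,v)\in\Theta_p(1,S)$, $\delta\ge c\delta_n$ and law $H_0$ with
\[
\|G_\mu*\gamma_v-H_0*\gamma_{v+\delta}\|\le2\varepsilon .
\]
\end{lemma}

\begin{proof}
Fix $\theta\in(0,1)$. In regime (A), let
\[
m=\Bigl\lfloor\frac{(1-\theta)\log n}{2\log\lambda}\Bigr\rfloor,
\]
so that $m\to\infty$. In regime (B), let $m$ be the integer in its definition. In both cases $2m\le\log n$ for large $n$. Define
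\[
\begin{aligned}
\delta&=(1+\theta)/z_{m+1}^2, & a&=1, &&\text{if }p=\infty,\\
\delta&=\tfrac12(1+\theta)(2m)^{-\kappa}, & a^2&=(1+\theta/2)(2m)^{2/p}, &&\text{if }p<\infty .
\end{aligned}
\]
The ratio $\delta/\delta_n$ tends to $(1+\theta)(1-\theta)^{-\kappa}$ in (A) and equals $1+\theta$ in (B). Take $\theta$ so small that these values are less than $c$. Any additional variance can be absorbed into $H_0$, so it is enough to obtain a contradiction for this $\delta$. Note that $\delta\le S$ for large $n$.

Put $r^2=m\delta$. By fact 3, for large $n$,
\begin{equation}\label{rbounds}
\tfrac14(2m)^{2/p}\le r^2\le2(2m)^{2/p},\qquad a^2\le4r^2,\qquad\delta z_{m+1}^2-a^2\ge\theta r^2/2 .
\end{equation}

\emph{Step 1: the moments are close.} Let $H$, $\nu$ and $\Delta_j$ be as in Lemma~\ref{L2}. Since $r\le6\tau$,
\[
\eta:=\max_{1\le j\le2m}|\Delta_j|r^{-j}\le60m\varepsilon(6\tau/r)^{2m}.
\]
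In (A), we have $(6\tau/r)^2\le144\lambda\{\log n/(2m)\}^{2/p}\le C\lambda\log\lambda$. Moreover $\lambda^m\le n^{(1-\theta)/2}$ and $(C\log\lambda)^m=n^{o(1)}$. In (B), we have $\eta\le C\varepsilon\lambda^m=n^{m\beta-1/2+o(1)}$. Thus, in both regimes,
\begin{equation}\label{eta}
m\,289^m\eta\to0 .
\end{equation}

\emph{Step 2: bounds on the polynomial.} We have $\int x^2dH\le2+r^2\eta$. With $b^2=4+2r^2\eta$, Markov's inequality gives $H([-b,b])\ge1/2$. By (\ref{rbounds}) and (\ref{eta}), $b\le5r$ for large $n$, and $b=o(a)$ when $p<\infty$.

Let $q$ be the polynomial of Lemma~\ref{L1}. Since $\int q^2d\nu=1$, there is an $h\in[-b,b]$ with $\E q(h+\sqrt\delta Z)^2\le2$. Hence
\[
q(x)=\sum_{l<m}c_l\,\frac{\He_l\{(x-h)/\sqrt\delta\}}{\sqrt{l!}},\qquad\sum_{l<m}c_l^2\le2 .
\]
For real $x$, the Cauchy--Schwarz inequality and fact 2 give
\begin{equation}\label{qreal}
q(x)^2\le3m\exp\{(|x|+b)^2/(2\delta)\}.
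\end{equation}
For complex $x$ with $|x|\le r$, we have $|x-h|/\sqrt\delta\le6\sqrt m$. Fact 1 and the bound $m^l/l!\le e^m$ then give
\[
|q(x)|\le\sqrt{2m}\,7^me^{m/2}\le17^m .
\]

The polynomial $Q(x)=(x^2-a^2)q(x)^2$ has degree at most $2m$ and modulus at most $5r^2289^m$ on that disc. By Cauchy's estimate, its coefficient of $x^j$ is at most $5r^{2-j}289^m$ in absolute value. Together with (\ref{eta}), this yields
\begin{equation}\label{Qclose}
\Bigl|\int Q\,d(G_\mu-\nu)\Bigr|\le10m\,289^mr^2\eta=o(r^2).
\end{equation}

\emph{Step 3: the contradiction.} Lemma~\ref{L1} and (\ref{rbounds}) give $\int Q\,d\nu\ge\theta r^2/2$. If $p=\infty$, then $Q\le0$ on the support of $G_\mu$, which contradicts (\ref{Qclose}).

Suppose that $p<\infty$. For $|x|\ge a$ we have $|x|^{p-2}\ge(2m)^\kappa$, and therefore
\[
\frac{(|x|+b)^2}{2\delta}\le\frac{1+o(1)}{1+\theta}\,x^2(2m)^\kappa\le\frac{|x|^p}{1+\theta/2}
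\]
for large $n$. On this set also $x^2\le|x|^p$ and $|x|^p\ge2m$. Since $Q\le0$ on $[-a,a]$, it follows from (\ref{qreal}) and (\ref{class}) that
\[
\int Q\,dG_\mu\le6m\sup_{y\ge2m}y\exp\Bigl(-\frac{\theta y}{2+\theta}\Bigr)\to0 .
\]
This again contradicts (\ref{Qclose}).
\end{proof}

The lower bounds use Gaussian quadrature as a prior. This moment matching device is that of \citet{WY20}; see also \citet{Kotekal24}. What we need in addition is the exact range of $\delta$ for which the prior respects (\ref{class}).

\begin{lemma}\label{L4}
Fix $c<1$ and $c_0\in(0,1]$. There is a $c_1>0$ with the following property. For large $n$, there are $\delta$ with $c\delta_n\le\delta\le\delta_n$ and a symmetric law $G$ with variance $\delta$, supported in $\{|x|\le(\log n)^{1/p}\}$, such that:
\begin{enumerate}
\item[\textup{(i)}] if the $\mu_i$ are drawn independently from $G$, then $\PP\{\mu\notin\mathcal M_p(1)\}\le n^{-1/2}$;
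\item[\textup{(ii)}] for every $w\in[c_0S,S]$, the total variation distance between $(G*\gamma_{w-\delta})^{\otimes n}$ and $\gamma_w^{\otimes n}$ is at most $n^{-c_1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G$ be the $M$-point quadrature of $\gamma_\delta$. In regime (B), take $M=m+1$ and $\delta=\delta_n$. In regime (A), take
\[
M=\Bigl\lceil\frac{(1+\theta)\log n}{2\log\lambda}\Bigr\rceil,\qquad\delta=\tfrac12(1-\theta)(2M)^{-\kappa},
\]
where $\theta\in(0,1)$ is so small that $(1-\theta)(1+\theta)^{-\kappa}>c$.

In (B), the support of $G$ lies in $[-1,1]$. In (A), it lies in $\{x^2\le4M\delta\}$, and $4M\delta\le(2M)^{2/p}\le(\log n)^{2/p}$ for large $n$. This proves the assertion on the support, and also (i) when $p=\infty$.

Let $p<\infty$. On the support of $G$,
\[
|x|^p\le x^2(2M)^\kappa=(1-\theta)x^2/(2\delta).
\]
By fact 4,
\[
\int\exp\{(1+\theta)|x|^p\}\,dG\le\E\exp\{(1-\theta^2)Z^2/2\}=1/\theta .
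\]
Since $\delta\to0$, uniform integrability gives $\int\exp(|x|^p)\,dG\to1$. The variables $\exp(|\mu_i|^p)$ are bounded by $e^{2M}=n^{o(1)}$, so Chebyshev's inequality proves (i).

For (ii), note that $\delta/w\to0$. The density of $G*\gamma_{w-\delta}$ with respect to $\gamma_w$ is square integrable. Parseval's identity and fact 1 show that the $\chi^2$ divergence between the two laws is
\[
\chi^2=\sum_{j\ge1}\frac1{j!\,w^j}\Bigl\{\int\He_j(x;\delta)\,dG\Bigr\}^2 .
\]
The terms with $j<2M$ vanish. By facts 2 and 4, each remaining integral is at most
\[
1.09\sqrt{j!}\,\delta^{j/2}\,\E e^{Z^2/4}=1.09\sqrt{2\,j!}\,\delta^{j/2}
\]
in absolute value. Hence $\chi^2\le3(\delta/w)^{2M}$ for large $n$.

In (A), we have $\delta/w\le C(\log\lambda)/\lambda$, so $\chi^2\le n^{-1-\theta+o(1)}$. In (B), we have $\chi^2\le n^{-(2m+2)\beta+o(1)}$, and $(2m+2)\beta>1$. The total variation distance between the products is at most $\frac12\{(1+\chi^2)^n-1\}^{1/2}$, which proves (ii).
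\end{proof}

\begin{proof}[Proof of Theorems~\ref{T1}--\ref{T4}]
We treat regimes (A) and (B) together.

The estimator $\hat v$ is measurable, because $\{\hat v>w\}$ is an open subset of $\R^n$ for $w\ge0$. Suppose that $w>0$ is feasible in (\ref{vhat}) and $\varepsilon\le1/4$. Then $H*\gamma_w$ gives mass at least $1/2$ to $[\min X_i,\max X_i]$, while its density is at most $(2\pi w)^{-1/2}$. Hence
\begin{equation}\label{range}
\hat v\le(\max X_i-\min X_i)^2 .
\end{equation}

Let $\mathcal E=\{\|F_n-F\|<\varepsilon\}$. Apply Hoeffding's inequality to $F_n(x)$ and $F_n(x-)$ at the quantiles of $F$ of orders $j/n$, $1\le j<n$, and use monotonicity between them. For large $n$ and all $\mu$ and $v$, this gives
\[
\PP(\mathcal E^c)\le4n\exp\{-2n(\varepsilon-1/n)^2\}\le e^{-\log^2n}.
\]
On $\mathcal E$, the value $v$ is feasible with $H=G_\mu$, so $\hat v\ge v$. If in addition $\hat v>v+(1+\theta)\delta_n$, then some $H_0$ and some $\delta>(1+\theta)\delta_n$ satisfy $\|F-H_0*\gamma_{v+\delta}\|\le2\varepsilon$. Lemma~\ref{L3} excludes this for large $n$. Theorem~\ref{T1} follows.

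On $\mathcal E$ we therefore have, uniformly over the parameter space,
\begin{equation}\label{onE}
|\hat v-v|\le(1+o(1))\delta_n,\qquad|\tilde v-v|\le(1+o(1))\delta_n/2 .
\end{equation}
For large $n$, we have $S\le n$ and $\max|\mu_i|\le(\log2n)^{1/p}$. By (\ref{range}), each moment of $\hat v$ grows at most polynomially in $n$. Also $\delta_n\ge1/(C\log n)$. By the Cauchy--Schwarz inequality, $\mathcal E^c$ contributes $o(\delta_n^\ell)$ to either risk. This proves the upper bounds in Theorems~\ref{T2} and~\ref{T3}.

For the lower bounds, fix $c<1$ and use Lemma~\ref{L4} with $w=S$. Let $P_0$ be the law of the data when $\mu=0$ and $v=S$. Let $P_1$ be their law when $v=S-\delta$ and $\mu$ is drawn from $G^{\otimes n}$ conditioned on $\mathcal M_p(1)$. The total variation distance between $P_0$ and $P_1$ tends to zero. For every real $y$, convexity gives
\[
|y-S|^\ell+|y-S+\delta|^\ell\ge2(\delta/2)^\ell .
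\]
Integrate this at $y=\check v$ with respect to the minimum of $P_0$ and $P_1$. The maximal risk of $\check v$ is then seen to be at least $(1-o(1))(c\delta_n/2)^\ell$. Letting $c\uparrow1$ completes the proof of Theorem~\ref{T2}.

Finally, if $(\check v-S)/\delta_n\to0$ in probability under $P_0$, the same holds under $P_1$, where the true variance is $S-\delta$. The maximal risk is then at least $(1-o(1))(c\delta_n)^\ell$. This completes the proof of Theorem~\ref{T3}, and with it that of Theorem~\ref{T4}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T5}]
Uniformly under both hypotheses, $\hat V=v+V(\mu)+O_P(n^{-1/2})$. Under $H_0$, the first part of Theorem~\ref{T1} gives $\hat V-\hat v\le O_P(n^{-1/2})$. Under $H_1$ with $c>1$, its second part gives
\[
\hat V-\hat v\ge(c-1)\delta_n/2-O_P(n^{-1/2}).
\]
The total error of the test therefore tends to zero.

For $c<1$, apply Lemma~\ref{L4} with $w=S$ and a constant in $(c,1)$. Under $G^{\otimes n}$, we have $V(\mu)=\delta+O_P(n^{-1/2}\log n)$. Thus $(\mu,S-\delta)$ belongs to $H_1$ with probability tending to one. Condition the prior on this event. The resulting law of the data is within $o(1)$ in total variation of $\gamma_S^{\otimes n}$, which belongs to $H_0$.
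\end{proof}

\begin{proof}[Proof of Theorem~\ref{T6}]
\emph{Upper bound.} Let $(\mu_*,X_*)$ be the pair $(\mu_i,X_i)$ for a uniformly random index $i$, and let $\xi_*$ be the corresponding error. Then $X_*$ has density $f$ and $\psi(X_*)=-\E(\xi_*\mid X_*)/\sqrt v$. Hence
\begin{equation}\label{psi}
\int\psi^2f\le1/S_0,\qquad\int\psi^4f\le3/S_0^2 .
\end{equation}

The functions $f'$ and $f''$ are uniformly bounded, since $v\ge S_0$. On $\mathcal E$, both $|\hat f-f|$ and $|\hat f_1-f'|$ are therefore at most $C(h+\varepsilon/h^2)\le Cn^{-1/6}\log n$. Considering separately the sets where $\hat f\ge n^{-1/12}$ and $\hat f<n^{-1/12}$, we obtain on $\mathcal E$, for large $n$,
\[
|\hat\psi-\psi|\le Cn^{-1/12}(\log n)(1+|\psi|)+|\psi|\,\mathbf 1\{f\le2n^{-1/12}\}.
\]
For $u,T>0$, we have $\PP\{f(X_*)\le u\}\le2uT+\E X_*^2/T^2$. The choice $T=u^{-1/3}$ bounds this by $Cu^{2/3}$. Off $\mathcal E$, we use $|\hat\psi|\le n$. By (\ref{psi}) and the Cauchy--Schwarz inequality, there is a $c_2>0$ such that
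\[
\E\,\frac1n\sum_{i=1}^n\{\hat\psi(X_i)-\psi(X_i)\}^2=O(n^{-2c_2}).
\]

Let $e_i=\sqrt v\,\xi_i+v\psi(X_i)$ be the error of the best separable rule. Then
\[
\hat\mu_i-\mu_i=e_i+(\tilde v-v)\psi(X_i)+\tilde v\{\hat\psi(X_i)-\psi(X_i)\}.
\]
Since $\tilde v\le S$, it follows that
\[
R(\hat\mu;\mu,v)=\E\Bigl\{(\tilde v-v)^2\frac1n\sum_{i=1}^n\psi(X_i)^2\Bigr\}
+2\,\E\Bigl\{(\tilde v-v)\frac1n\sum_{i=1}^ne_i\psi(X_i)\Bigr\}+O(n^{-c_2}).
\]
The average $n^{-1}\sum_ie_i\psi(X_i)$ has mean zero, because the best separable rule is $\E(\mu_*\mid X_*)$. Its terms are independent, so by (\ref{psi}) its variance is $O(1/n)$. The second term is thus $O(n^{-1/2})$. By (\ref{onE}) and (\ref{psi}), the first is at most $(1+o(1))\delta_n^2/(4S_0)$.

\emph{Lower bound.} Fix $c<1$ and apply Lemma~\ref{L4} with $w=S_0+\delta$, which lies in $[S_0,S]$ for large $n$. Put $B=(\log2n)^{1/p}$. The means in $\mathcal M_p(1)$ and the support of $G$ lie in $[-B,B]$, so we may assume that $|\hat\mu_i|\le B$. Let $\bar R$ be the maximal regret of $\hat\mu$. Write $\E_0$ and $\E_1$ for expectations under $\gamma_w^{\otimes n}$ and $(G*\gamma_{S_0})^{\otimes n}$.

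At $\mu=0$ and $v=w$, the best separable rule has zero risk. Hence
\[
\bar R\ge\E_0\,\frac1n\sum_{i=1}^n\hat\mu_i^2 .
\]
Now draw $\mu$ from $G^{\otimes n}$ and take $v=S_0$. Let $t_G$ be the posterior mean function for the prior $G$. The best separable rule for each $\mu$ does at least as well as $t_G$. The average regret is therefore at least $\E_1n^{-1}\sum_i\{\hat\mu_i-t_G(X_i)\}^2$. By Lemma~\ref{L4}(i), it is at most $\bar R+4B^2n^{-1/2}$.

By Lemma~\ref{L4}(ii), replacing $\E_0$ with $\E_1$ in the last display changes it by at most $B^2n^{-c_1}$. Both error terms are $o(\delta_n^2)$. Adding the two bounds and using $y^2+(y-t)^2\ge t^2/2$, we get
\[
\bar R\ge\tfrac14\E_1t_G(X_1)^2-o(\delta_n^2).
\]
Finally, $\E_1\{t_G(X_1)X_1\}=\delta$ and $\E_1X_1^2=S_0+\delta$. The Cauchy--Schwarz inequality gives $\E_1t_G(X_1)^2\ge\delta^2/(S_0+\delta)$. Since $\delta\ge c\delta_n$ and $c<1$ is arbitrary, the proof is complete.
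\end{proof}

\begin{thebibliography}{99}

\bibitem[Abramowitz and Stegun(1964)]{AS64}
Abramowitz, M. and Stegun, I. A. (1964). \emph{Handbook of Mathematical Functions}. National Bureau of Standards, Washington.

\bibitem[Butucea and Matias(2005)]{BM05}
Butucea, C. and Matias, C. (2005). Minimax estimation of the noise level and of the deconvolution density in a semiparametric convolution model. \emph{Bernoulli} \textbf{11} 309--340.

\bibitem[Donoho(1988)]{Donoho88}
Donoho, D. L. (1988). One-sided inference about functionals of a density. \emph{Ann. Statist.} \textbf{16} 1390--1420.

\bibitem[Efron(2011)]{Efron11}
Efron, B. (2011). Tweedie's formula and selection bias. \emph{J. Amer. Statist. Assoc.} \textbf{106} 1602--1614.

\bibitem[Jiang and Zhang(2009)]{JZ09}
Jiang, W. and Zhang, C.-H. (2009). General maximum likelihood empirical Bayes estimation of normal means. \emph{Ann. Statist.} \textbf{37} 1647--1684.

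\bibitem[Kotekal(2024)]{Kotekal24}
Kotekal, S. (2024). Variance estimation in compound decision theory under boundedness. In \emph{Advances in Neural Information Processing Systems} \textbf{37}.

\bibitem[Lindsay(1989)]{Lindsay89}
Lindsay, B. G. (1989). Moment matrices: Applications in mixtures. \emph{Ann. Statist.} \textbf{17} 722--740.

\bibitem[Matias(2002)]{Matias02}
Matias, C. (2002). Semiparametric deconvolution with unknown noise variance. \emph{ESAIM Probab. Stat.} \textbf{6} 271--292.

\bibitem[Neyman and Scott(1948)]{NS48}
Neyman, J. and Scott, E. L. (1948). Consistent estimates based on partially consistent observations. \emph{Econometrica} \textbf{16} 1--32.

\bibitem[Robbins(1951)]{Robbins51}
Robbins, H. (1951). Asymptotically subminimax solutions of compound statistical decision problems. In \emph{Proc. Second Berkeley Symp. Math. Statist. Probab.} 131--148. Univ. California Press, Berkeley.

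\bibitem[Szeg\H{o}(1975)]{Szego75}
Szeg\H{o}, G. (1975). \emph{Orthogonal Polynomials}, 4th ed. Amer. Math. Soc., Providence, RI.

\bibitem[Wu and Yang(2020)]{WY20}
Wu, Y. and Yang, P. (2020). Optimal estimation of Gaussian mixtures via denoised method of moments. \emph{Ann. Statist.} \textbf{48} 1981--2007.

\end{thebibliography}

\end{document}
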